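\documentclass[12pt]{amsart}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Moments of the derivative]{Moments of the derivative of characteristic
polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Conrey, Rubinstein and Snaith for the
even moments of the derivative of the characteristic polynomial of a random
unitary matrix, and of the associated $\mathcal Z$-function. The moments are
generated by a Toeplitz determinant. Taking the reciprocal of one power series
reduces it to a determinant of fixed size, and Pascal's rule turns this into a
term-by-term approximation to the $I$-Bessel determinant. Weyl's integration
formula is the only fact about random matrices that is used.
\end{abstract}

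\maketitle

\section{Introduction}

Since the work of Keating and Snaith [KS], mean values of the Riemann
zeta-function have been predicted by averaging the characteristic polynomial
$\Lambda_A(s)$ over the unitary group $U(N)$. Conrey, Rubinstein and Snaith
[CRS] did this for the derivatives of $\zeta$ and of Hardy's function, whose
matrix counterpart is denoted $\mathcal Z_A(s)$. Their predictions rest on the
three theorems below. Throughout, $k$ is a fixed positive integer; the remaining
notation is explained in the next section.

\begin{theorem}
As $N\to\infty$,
\[
 \int_{U(N)}|\Lambda_A'(1)|^{2k}\,dA_N=b_kN^{k^2+2k}+O(N^{k^2+2k-1}),
\]
with the positive constant
\[
 b_k=(-1)^{k(k+1)/2}\sum_{h=0}^k\binom kh\Big(\frac d{dx}\Big)^{k+h}
 \Big(e^{-x}x^{-k^2/2}\det_{k\times k}\big(I_{i+j-1}(2\sqrt x)\big)\Big)
 \Big|_{x=0}.
\]
\end{theorem}

\begin{theorem}
As $N\to\infty$,
\[
 \int_{U(N)}|\mathcal Z_A'(1)|^{2k}\,dA_N=b_k'N^{k^2+2k}+O(N^{k^2+2k-1}),
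\]
with the positive constant
\[
 b_k'=(-1)^{k(k+1)/2}\Big(\frac d{dx}\Big)^{2k}
 \Big(e^{-x/2}x^{-k^2/2}\det_{k\times k}\big(I_{i+j-1}(2\sqrt x)\big)\Big)
 \Big|_{x=0}.
\]
\end{theorem}

The second constant can also be written as a finite sum.

\begin{theorem}
With $m=(m_0,\dots,m_k)$ running over the tuples of non-negative integers whose
sum is $2k$,
\[
 b_k'=(-1)^{k(k+1)/2}\sum_m\binom{2k}{m}\Big(\frac{-1}2\Big)^{m_0}\,
 \frac{\prod_{1\le i<j\le k}(m_j-m_i+i-j)}{\prod_{i=1}^k(2k-i+m_i)!}.
\]
\end{theorem}

Our purpose is to prove these theorems by elementary operations on
determinants. All three will be read off from the identity
\begin{multline}\label{eq:main}
 \int_{U(N)}|\Lambda_A(1)|^{2k}
 \exp\Big(t\,\frac{\Lambda_A'(1)}{\Lambda_A(1)}\Big)\,dA_N\\
 =(-1)^{k(k-1)/2}\det_{k\times k}
 \bigg(\sum_{r\ge0}\binom{N+k}{i+j-1+r}\frac{t^r}{r!}\bigg),
\end{multline}
which holds for $t\ge0$. The Bessel functions appear as soon as
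$\binom{N+k}{n}$ is replaced by its leading term $N^n/n!$.

\medskip
Remarks:
\begin{enumerate}

\item
The proof in [CRS] begins with the formula of [CFKRS] for an average of $2k$
shifted characteristic polynomials. This is rewritten as a $k$-fold contour
integral, approximated, and differentiated in every shift, and the integrals are
then separated by a Vandermonde differential operator. Theorem 3 takes a further
calculation with Laplace convolutions and integrals over simplices. None of
these steps is needed here.

\item
Identity \eqref{eq:main} is not new. Up to row and column operations it is the
Laguerre determinant formula of Winn [Win, section 4], on which the Painlev\'e
analysis of [BBB+] is based. Winn moves the integral to the real line,
transforms it into an average over the Laguerre ensemble, evaluates that average
by a theorem of Br\'ezin and Hikami [BH], and rearranges the resulting
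Wronskian. Our proof stays on the unit circle and uses no orthogonal
polynomials.

\item
The closest work in method is that of Alvarez, Conrey, Rubinstein and Snaith
[ACRS, section 3]. They express the moment in Theorem 1 through a $k\times k$
Laguerre determinant, starting from the contour integral of [CRS]. They also
express it through an $N\times N$ Laguerre determinant, starting from Weyl's
formula, and they point out the duality between the two answers. Their
$N\times N$ determinant is the first step of our proof. The simplification comes
from observing that this duality is an instance of a classical identity of
Baxter and Schmidt [BS], whose proof takes a few lines and is included in
Lemma~\ref{lem:recip}. This is what removes the shifted moments from the
argument.

\item
The reduction of both moments to powers of $\Lambda_A'/\Lambda_A$ is found in
Dehaye [D1]. So is the device, which he takes from Bump and Gamburd [BG], of
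writing $|\Lambda_A(1)|^{2k}$ as $\pm(\det A)^k\Lambda_A(1)^{2k}$. Dehaye
[D1, D2] evaluates the averages with Schur functions. Snape [Sna] has recently
recovered Theorems 2 and 3, and an exact formula of [ACRS], from the Taylor
expansion of Schur polynomials and the Jacobi--Trudi formula. In that language
the Baxter--Schmidt identity says that the two Jacobi--Trudi determinants of a
rectangle agree, but we need no theory of symmetric functions. The methods of
[Sna], [GMS] and [AAKP] also reach higher derivatives, which we do not consider.

\item
The non-vanishing of $b_k$ and $b_k'$ is left aside in [CRS]. It is required if
the theorems are to give asymptotic equivalences, so we prove it at the end of
section 4. Nothing else depends on that paragraph.

\end{enumerate}

\section{Notation}

Let $A\in U(N)$ have eigenvalues $e^{i\theta_1},\dots,e^{i\theta_N}$, and put
$z_n=e^{-i\theta_n}$. As in [CRS],
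\[
 \Lambda_A(s)=\prod_{n=1}^N(1-sz_n),\qquad
 \mathcal Z_A(s)=e^{-\pi iN/2}e^{i\sum_n\theta_n/2}s^{-N/2}\Lambda_A(s).
\]
Write $\Delta(z)=\det(z_i^{j-1})=\prod_{i<j}(z_j-z_i)$. By Weyl's formula, the
Haar average of a symmetric function of the eigenvalues is its integral over
$[0,2\pi]^N$ against
\[
 dA_N=|\Delta(z_1,\dots,z_N)|^2\,\frac{d\theta_1\cdots d\theta_N}{N!\,(2\pi)^N}.
\]

Outside the null set on which $\Lambda_A(1)=0$, define
\[
 W=\frac1N\,\frac{\Lambda_A'(1)}{\Lambda_A(1)}
  =-\frac1N\sum_{n=1}^N\frac{z_n}{1-z_n}.
\]
Then $\Re W=\frac12$, because
\begin{equation}\label{eq:re}
 \Re\,\frac{-z}{1-z}=\frac12-\frac{1-|z|^2}{2|1-z|^2}\qquad(z\ne1).
\end{equation}

The modified Bessel function is given by
\[
 x^{-\nu/2}I_\nu(2\sqrt x)=\sum_{r\ge0}\frac{x^r}{(\nu+r)!\,r!}.
\]
Multiplying the $(i,j)$ entry of a $k\times k$ determinant by $a^{i+j-1}$, for
all $i$ and $j$, multiplies the determinant by $a^{k^2}$. Hence
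\begin{equation}\label{eq:F}
\begin{split}
 F(x)&:=(-1)^{k(k-1)/2}x^{-k^2/2}\det_{k\times k}\big(I_{i+j-1}(2\sqrt x)\big)\\
 &\phantom{:}=(-1)^{k(k-1)/2}\det_{k\times k}
 \bigg(\sum_{r\ge0}\frac1{(i+j-1+r)!}\,\frac{x^r}{r!}\bigg)
\end{split}
\end{equation}
is an entire function. We write $D=d/dx$ and
$\binom{2k}{m}=(2k)!/(m_0!\cdots m_k!)$. The coefficients of a power series are
taken to be zero at negative indices.

\section{Lemmas}

The first lemma exchanges an average over $U(N)$ for a $k\times k$ determinant.
It combines Heine's formula with the Baxter--Schmidt identity, and we prove
both. The second lemma specializes it to \eqref{eq:main}, and the third lets $N$
tend to infinity.

\begin{lemma}\label{lem:recip}
Let $\phi$ be continuous for $|z|\le1$ and analytic for $|z|<1$, with
$\phi(0)=1$. Let $g=1/\phi=\sum_n g_nz^n$ near $z=0$. Then
\[
 \int_{U(N)}\prod_{n=1}^N(-z_n)^{-k}\phi(z_n)\,dA_N
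 =\det_{k\times k}(g_{N+i-j}).
\]
\end{lemma}

\noindent{\bf Proof.}
Write $\phi=\sum_n c_nz^n$. For every integer $n$, the mean of $z^{-n}\phi(z)$
on the unit circle is $c_n$. Inserting
\[
 |\Delta(z)|^2=\sum_{\sigma,\tau\in S_N}\operatorname{sgn}(\sigma\tau)
 \prod_{n=1}^Nz_n^{\tau(n)-\sigma(n)},
\]
we find that the integral equals
\[
 \frac{(-1)^{kN}}{N!}\sum_{\sigma,\tau\in S_N}\operatorname{sgn}(\sigma\tau)
 \prod_{n=1}^Nc_{k+\sigma(n)-\tau(n)}
 =(-1)^{kN}\det_{N\times N}(c_{k+i-j}).
\]

Given power series $u_1,\dots,u_{N+k}$, let $[u_1,\dots,u_{N+k}]$ be the
determinant whose $j$th column lists the coefficients of
$1,z,\dots,z^{N+k-1}$ in $u_j$. Multiplying every $u_j$ by $g$ multiplies the
matrix on the left by the unit triangular matrix $(g_{i-j})$. Therefore
\[
 [1,z,\dots,z^{k-1},\ \phi,z\phi,\dots,z^{N-1}\phi]
 =[g,zg,\dots,z^{k-1}g,\ 1,z,\dots,z^{N-1}].
\]
In block form, with $\mathbf 1_n$ the identity matrix of size $n$, this reads
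\[
 \det\begin{pmatrix}\mathbf 1_k&*\\0&(c_{k+i-j})_{N\times N}\end{pmatrix}
 =\det\begin{pmatrix}*&\mathbf 1_N\\(g_{N+i-j})_{k\times k}&0\end{pmatrix}.
\]
Thus $\det(c_{k+i-j})=(-1)^{kN}\det(g_{N+i-j})$, as required. \qed

\begin{lemma}\label{lem:exact}
Identity \eqref{eq:main} holds for all $N\ge1$ and $t\ge0$.
\end{lemma}

\noindent{\bf Proof.}
Take
\[
 \phi(z)=(1-z)^{2k}e^{-tz/(1-z)},\qquad \phi(1)=0.
\]
By \eqref{eq:re} we have $|\phi(z)|\le e^{t/2}|1-z|^{2k}$ on the closed disc, so
$\phi$ is continuous there. On the unit circle
$(-z)^{-k}(1-z)^{2k}=|1-z|^{2k}$. The integral in Lemma~\ref{lem:recip} is
therefore the left side of \eqref{eq:main}.

For integers $M,\nu\ge0$ put $p_\nu(M)=\sum_{r\ge0}\binom M{\nu+r}t^r/r!$. The
binomial series, applied to
\[
 \frac1{\phi(z)}=\sum_{r\ge0}\frac{t^r}{r!}\,\frac{z^r}{(1-z)^{2k+r}},
\]
gives $g_n=p_{2k-1}(n+2k-1)$ for $n\ge1-2k$, both sides being zero if $n<0$.
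Reversing the order of the columns, we obtain
\[
 \det_{k\times k}(g_{N+i-j})
 =(-1)^{k(k-1)/2}\det_{k\times k}\big(p_{2k-1}(N+k+i+j-2)\big).
\]
Pascal's rule says that $p_\nu(M+1)-p_\nu(M)=p_{\nu-1}(M)$ for $\nu\ge1$. For
each $i$, replace row $i$ by the $(i-1)$st forward difference of the original
rows $1,\dots,i$. This operation is unit triangular, and it changes the entries
to $p_{2k-i}(N+k+j-1)$. The same operation on the columns changes them to
$p_{2k+1-i-j}(N+k)$. Reversing both the rows and the columns now gives the
entries $p_{i+j-1}(N+k)$ of \eqref{eq:main}. \qed

\begin{lemma}\label{lem:limit}
If $Q$ is a fixed polynomial of degree at most $2k$, then
\[
 N^{-k^2}\int_{U(N)}|\Lambda_A(1)|^{2k}Q(W)\,dA_N=(Q(D)F)(0)+O(1/N).
\]
\end{lemma}

\noindent{\bf Proof.}
For real $x$ let
\[
 F_N(x)=N^{-k^2}\int_{U(N)}|\Lambda_A(1)|^{2k}e^{xW}\,dA_N.
\]
We have $|e^{xW}|=e^{x/2}$, and for $0\le n\le2k$ the function
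\[
 |\Lambda_A(1)|^{2k}|W|^n=N^{-n}|\Lambda_A(1)|^{2k-n}|\Lambda_A'(1)|^n
\]
is bounded on $U(N)$. So we may differentiate $2k$ times under the integral
sign, and the left side of the lemma is $(Q(D)F_N)(0)$. These derivatives can be
computed from the right. For $x\ge0$, Lemma~\ref{lem:exact} with $t=x/N$ gives
\begin{equation}\label{eq:FN}
 F_N(x)=(-1)^{k(k-1)/2}\det_{k\times k}
 \bigg(\sum_{r\ge0}\beta_{i+j-1+r}\frac{x^r}{r!}\bigg),
\end{equation}
where, for each fixed $n$,
\[
 \beta_n=N^{-n}\binom{N+k}n=\frac1{n!}+O(1/N).
\]
The coefficient of any given power of $x$ in \eqref{eq:FN} is a fixed polynomial
in finitely many of the $\beta_n$. It therefore differs by $O(1/N)$ from the
corresponding coefficient in \eqref{eq:F}. \qed

\section{Proofs}

Theorems 1 and 2 are two choices of $Q$ in Lemma~\ref{lem:limit}. In each case
we use the rule
\begin{equation}\label{eq:shift}
 (D-a)^nF\,\big|_{x=0}=D^n(e^{-ax}F)\big|_{x=0}.
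\end{equation}

\medskip
\noindent{\bf Proof of Theorem 2.}
By definition, $|\mathcal Z_A'(1)|=|\Lambda_A'(1)-\frac N2\Lambda_A(1)|$. Since
$W-\frac12$ is purely imaginary,
\[
 |\mathcal Z_A'(1)|^{2k}=N^{2k}|\Lambda_A(1)|^{2k}\,(-1)^k(W-\tfrac12)^{2k}.
\]
Lemma~\ref{lem:limit} and \eqref{eq:shift} give the asymptotic formula, with
\begin{equation}\label{eq:bprime}
 b_k'=(-1)^kD^{2k}(e^{-x/2}F)\big|_{x=0}.
\end{equation}
By \eqref{eq:F} this is the stated constant. \qed

\medskip
\noindent{\bf Proof of Theorem 1.}
Here $|\Lambda_A'(1)|^{2k}=N^{2k}|\Lambda_A(1)|^{2k}|W|^{2k}$. Since
$\overline W=1-W$,
\[
 |W|^{2k}=W^k(1-W)^k=(-1)^k\sum_{h=0}^k\binom kh(W-1)^{k+h}.
\]
Lemma~\ref{lem:limit} and \eqref{eq:shift} give the asymptotic formula, with
\[
 b_k=(-1)^k\sum_{h=0}^k\binom khD^{k+h}(e^{-x}F)\big|_{x=0},
\]
which is again the stated constant. \qed

\medskip
\noindent{\bf Proof of Theorem 3.}
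Reverse the rows and the columns of the second determinant in \eqref{eq:F}. The
$n$th derivative at $0$ of its $(i,j)$ entry is then $1/(2k+1-i-j+n)!$. Expand
\eqref{eq:bprime} by Leibniz's rule, with $m_0$ derivatives falling on
$e^{-x/2}$ and $m_i$ on row $i$. Writing $y_i=2k-i+m_i$, we get
\[
 b_k'=(-1)^{k(k+1)/2}\sum_m\binom{2k}m\Big(\frac{-1}2\Big)^{m_0}
 \det_{k\times k}\Big(\frac1{(y_i-j+1)!}\Big).
\]
Now $y!/(y-j+1)!$ is a monic polynomial in $y$ of degree $j-1$, so column
operations give
\begin{equation}\label{eq:vand}
 \det_{k\times k}\Big(\frac1{(y_i-j+1)!}\Big)
 =\frac{\Delta(y_1,\dots,y_k)}{y_1!\cdots y_k!}.
\end{equation}
As $y_j-y_i=m_j-m_i+i-j$, the theorem follows. \qed

\medskip
\noindent{\bf Positivity of the constants.}
From $|W|\ge|W-\frac12|$ we have $b_k\ge b_k'\ge0$. Also, \eqref{eq:vand} with
$y_i=2k-i$ gives
\[
 F(0)=\prod_{j=0}^{k-1}\frac{j!}{(k+j)!}>0.
\]
Suppose that $b_k'=0$. The measures $d\mu_N=N^{-k^2}|\Lambda_A(1)|^{2k}dA_N$
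have bounded mass, and $\int|W-\frac12|^{2k}d\mu_N\to0$. Since $W-\frac12$ is
purely imaginary, H\"older's inequality shows that for each $x\ge0$
\[
 |e^{-x/2}F_N(x)-F_N(0)|\le x\int|W-\tfrac12|\,d\mu_N\longrightarrow0.
\]
Moreover $F_N(x)\to F(x)$, by dominated convergence in \eqref{eq:FN}, because
$0\le\beta_n\le(k+1)^n/n!$. Hence $F(x)=F(0)e^{x/2}$ for all $x\ge0$. But each
series in \eqref{eq:F} is at most $\sum_r x^r/r!^2\le e^{2\sqrt x}$, so
$|F(x)|\le k!\,e^{2k\sqrt x}$. For large $x$ this is a contradiction. Thus
$b_k\ge b_k'>0$. \qed

\section{Numerical evaluation of $b_k$ and $b_k'$}

As a check on the signs, we evaluate
\[
 b_k=D^k(1-D)^kF\,\big|_{x=0},\qquad
 b_k'=(-1)^k(D-\tfrac12)^{2k}F\,\big|_{x=0}
\]
in the first two cases. For $k=1$ the values $F(0),F'(0),F''(0)$ are
$1,\frac12,\frac16$, so that
\[
 b_1=\frac13,\qquad b_1'=\frac1{12}.
\]
For $k=2$ the values $F(0),\dots,F^{(4)}(0)$ are
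$\frac1{12},\frac1{24},\frac7{360},\frac1{120},\frac{11}{3360}$, so that
\[
 b_2=\frac{61}{10080},\qquad b_2'=\frac1{6720}.
\]
All four numbers agree with the tables in [CRS].

\end{document}
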